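\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfk}{\boldsymbol{\kappa}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\GW}{\mathrm{GW}}
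\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rmell}{\mathrm{ell}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}

\title{A Short Route to Universal Curve Counting\\ in Calabi--Yau $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpov and Thimm recently found generators for Pardon's group of connected curve enumeration problems on Calabi--Yau $4$-folds. Using Karpov's virtual classes, they deduced the stable pair formulas of Cao, Maulik and Toda and the integrality conjectures of Klemm and Pandharipande.

We give a shorter proof of the generation theorem, and derive the same applications from the same virtual classes. A finite-dimensional deformation and a count of moduli discard all connected curves except three kinds, each unobstructed in its own fourfold. Each kind reaches a standard model by deformation to a normal cone. Disconnected curves are split off by the eigenvalues of a doubling operator.
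\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Two Curve Counts on CY4-folds}

\subsubsection{}
Let $X$ be a smooth projective Calabi--Yau $4$-fold, and take classes $\gamma_i\in H^{m_i}(X,\bZ)$, $1\le i\le r$, with $\sum_i(m_i-2)=2$. Its connected Gromov--Witten invariants $\GW_{0,\beta}(\gamma_\bullet)$ and $\GW_{1,\beta}$ are rational numbers. Klemm and Pandharipande \cite{KP} extract Gopakumar--Vafa type invariants from them by
\begin{equation}\label{eq:KP}
\begin{aligned}
\sum_{\beta>0}\GW_{0,\beta}(\gamma_\bullet)Q^\beta&=\sum_{\beta>0}\sum_{d\ge1}d^{r-3}\,n_{0,\beta}(\gamma_\bullet)\,Q^{d\beta},\\
\sum_{\beta>0}\GW_{1,\beta}Q^\beta&=\sum_{\beta>0}\sum_{d\ge1}\Big(\frac{\sigma(d)}{d}\,n_{1,\beta}+\frac{\kappa_\beta}{24d}\Big)Q^{d\beta},
\end{aligned}
\end{equation}
where $\sigma(d)=\sum_{a\mid d}a$ and $\kappa_\beta=\sum_{\beta_1+\beta_2=\beta}m_{\beta_1,\beta_2}-n_{0,\beta}(c_2(X))$. The meeting numbers $m_{\alpha,\beta}$ vanish unless both classes are positive, and otherwise satisfy
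\begin{equation}\label{eq:meeting}
m_{\alpha,\beta}=I_{\alpha,\beta}+m_{\alpha,\beta-\alpha}+m_{\alpha-\beta,\beta}-\delta_{\alpha,\beta}\,\kappa_\beta .
\end{equation}
Here $I_{\alpha,\beta}$ is the intersection number of $n_{0,\alpha}$ and $n_{0,\beta}$, viewed as elements of $H^4(X,\bQ)^*=H_4(X,\bQ)$.

\subsubsection{}\label{thm:A}
The second count uses the space $P_n(X,\beta)$ of stable pairs $\cO_X\to F$ with $[F]=\beta$ and $\chi(F)=n$. An orientation gives it an integral virtual class of real dimension $2n$ \cite{BJ,CMT}. Let $\PT_{0,\beta}$ be the degree of this class for $n=0$, with $\PT_{0,0}=1$. For $n=1$, integrate each $\gamma_i$ along the universal $1$-cycle and evaluate the product to get $\PT_{1,\beta}(\gamma_\bullet)$. Write $M(x)=\prod_{k\ge1}(1-x^k)^{-k}$.

\begin{theorem}[Karpov--Thimm \cite{KT}]
The numbers $n_{0,\beta}(\gamma_\bullet)$ and $n_{1,\beta}$ are integers. For a suitable orientation,
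\begin{equation}\label{eq:CMT}
\begin{aligned}
\PT_{1,\beta}(\gamma_\bullet,\delta_\bullet)&=\Big(\prod_j\int_\beta\delta_j\Big)\sum_{\beta_1+\beta_2=\beta}n_{0,\beta_1}(\gamma_\bullet)\,\PT_{0,\beta_2},\\
\sum_{\beta\ge0}\PT_{0,\beta}\,Q^\beta&=\prod_{\beta>0}M(Q^\beta)^{n_{1,\beta}},
\end{aligned}
\end{equation}
where in the first line all $m_i>2$, the $\delta_j$ are any classes of degree $2$, and $n_{0,0}=0$.
\end{theorem}

Integrality was conjectured in \cite{KP}, and its genus zero case goes back to Ionel and Parker \cite{IP}. The formulas were conjectured in \cite{CMT}; the treatment of the $\delta_j$ is a correction from \cite{KT}.

\subsection{Pardon's Group \& Its Generators}

\subsubsection{}
Pardon \cite{P} proved the MNOP conjecture for Calabi--Yau $3$-folds by computing a universal group of enumeration problems. Such a problem is a compactly supported cohomology class on the space of $1$-cycles in a family of complex manifolds. Every deformation invariant curve count is a linear functional on this group, so two counts can be compared on generators.

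\subsubsection{}\label{thm:B}
For connected cycles in Calabi--Yau $4$-folds, generators are provided by the following result. Its classes are defined in \S\ref{sec:models}.

\begin{theorem}[Karpov--Thimm \cite{KT}]
The group $H^q_c(\cZ_\con/\mathtt{CY}_4;\bQ)$ is spanned by the classes $p_m$ for $q=2$, and by the classes $r_m$, $e_m$, $\ell_{d_1,d_2}$ for $q=0$, where $m,d_1,d_2\ge1$. It vanishes for $q=1$ and for $q>2$.
\end{theorem}

\subsection{Techniques \& Earlier Work}

\subsubsection{}
The proof in \cite{KT}, the only earlier one we know, applies the Sard--Smale theorem to a Banach space of deformations and then Whitney stratifies the cycle spaces. It treats rational curves through bordism groups and an analytic realization theorem, and meeting curves through plumbing. Finally, it lifts each generator to the space of all cycles, in one case by equivariant localization. The following observations let us omit all of these steps.
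\begin{enumerate}[(a)]
\item Obstructed curves can be discarded along with the singular ones. An extra section of the normal bundle is a map from a thickened curve, so one count of moduli handles both. The remaining cycles form spaces which are smooth over the base, and we only need their ordinary homology in degrees at most two.
\item To discard a locus it suffices to bound its topological dimension in one finite-dimensional deformation. No generic member has to be chosen.
\item Replacing $X$ by $X\sqcup X$ multiplies a class of cycles with $k$ connected components by $2^k$. Hence every connected class lifts.
\end{enumerate}
In addition, we determine the signs in \eqref{eq:CMT} from published numerical computations, without evaluating any orientation.

\subsubsection{}
Much is borrowed. The framework, the graph trick, regluing along disjoint divisors and the induction on multiplicity are Pardon's, building on \cite{IP}. From \cite{KT} come the three types of curves and the choice of generators, the use of exact forms to preserve the volume form, the idea of comparing $\log\PT$ with a version of \eqref{eq:KP} on cycle spaces, and the estimate of $\chi(F)$ in \S\ref{sec:PTvalues}. A finite-dimensional regularization for smooth rational curves appears in \cite[\S4.5]{KT}. The description of a neighbourhood of a nodal conic is suggested by \cite[\S2.3]{KP}. The doubling operator is the second Adams operation of a Hopf algebra, and splitting by its eigenvalues is a classical device.

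\subsubsection{}
Apart from the formal setup of \cite{P} and standard complex geometry, the proof of Theorem~\ref{thm:B} is self-contained. Theorem~\ref{thm:A} also uses local computations from \cite{KP,CMT,CKM}, and the existence of virtual classes in families. We state that foundational input in \S\ref{sec:vfc} and do not reprove it.

\subsubsection{Plan of the Paper}
\S\ref{sec:bg} sets up the groups. \S\ref{sec:doubling} separates connected from disconnected cycles. \S\ref{sec:regular} studies the three kinds of unobstructed curves. \S\ref{sec:irregular} discards all the others and proves Theorem~\ref{thm:B}. \S\ref{sec:numerics} deduces Theorem~\ref{thm:A}.

\section{Background}\label{sec:bg}

\subsection{Families \& Loci}

\subsubsection{}
From now on coefficients are rational. For a finite simplicial complex $B$, let $B_\bC$ be the union of the complex affine spans of its simplices. As in \cite[\S2]{P}, a \textit{family} $X/B$ is a separated holomorphic submersion $X\to B_\bC$, or equivalently a compatible collection of such submersions over the complexified simplices. We always require $4$-dimensional fibres and a relative volume form $\omega$. Fibres may be non-compact, disconnected or empty, and only the germ along $B$ matters.

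Let $\cZ(X/B)$ be Barlet's space of compact effective $1$-cycles in the fibres over $B$, and write $|z|$ for the reduced support of a cycle. The addition map $\Sigma\colon\cZ\times_B\cZ\to\cZ$ is proper. For $\pi\colon W\to B$, put $H_c^q(W/B)=H^q_c(W,\pi^*\bD_B)$, where $\bD_B$ is the dualizing complex. The dual group is denoted by $H_q^{\mathrm{BM}}(W/B)$.

\subsubsection{}\label{sec:groups}
A \textit{locus} $Y$ assigns to each family a locally closed subset $Y(X/B)\subseteq\cZ(X/B)$, in such a way that membership of $z$ depends only on the germ of its fibre along $|z|$. Examples are the nonzero cycles $\cZ^+$ and the closed sublocus $\cZ_\con\subseteq\cZ^+$ of connected ones. We abbreviate
\[
\cH^q(Y)=H^q_c(Y/\mathtt{CY}_4;\bQ)=\varinjlim_{X/B}H^q_c(Y(X/B)/B),
\]
where the transition maps come from inclusions of bases and open embeddings of families. This colimit is directed, for formal reasons which do not involve the dimension or the volume form \cite[Lemma~3.2]{P}. So an open sublocus $Y'\subseteq Y$ gives an exact sequence
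\begin{equation}\label{eq:les}
\cdots\to\cH^q(Y')\to\cH^q(Y)\to\cH^q(Y\setminus Y')\to\cH^{q+1}(Y')\to\cdots.
\end{equation}

Pushing forward along any piecewise linear map $g\colon B'\to B$ preserves the class in $\cH^q(Y)$. Indeed, the union of the joins $\tau*\sigma$ with $g(\tau)\subseteq\sigma$ contains both $B'$ and $B$. It retracts linearly onto $B$ with contractible fibres, so pushforward along the retraction is an isomorphism. A class and its pushforward therefore agree over this union.

\subsubsection{}\label{lem:mu}
For $z=\sum m_iC_i$ with distinct irreducible $C_i$, put $\mu(z)=\sum m_i^2$.

\begin{lemma}
Every cycle $z'$ near $z$ has $\mu(z')\le\mu(z)$. If equality holds, then $z'=\sum m_iC_i'$ with $C_i'$ irreducible and near $C_i$. If $z$ is reduced, so is $z'$.
\end{lemma}

\begin{proof}
Take a sequence converging to $z$. Addition is proper, so along a subsequence the multiplicities $m_j'$ are constant and the $j$th component converges to a nonzero cycle $\sum_i n_{ij}C_i$. Then $m_i=\sum_jn_{ij}m_j'$, which gives the last claim. It also gives
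\[
\sum_i m_i^2\ \ge\ \sum_{i,j}n_{ij}^2(m_j')^2\ \ge\ \sum_j(m_j')^2,
\]
with equality only if $(n_{ij})$ is a permutation matrix.
\end{proof}

\subsection{Two Tools}

\subsubsection{}\label{lem:graph}
\begin{lemma}[Graph Trick, {\cite[Lemma~5.14]{P}}]
Every class in $\cH^q(Y)$ has a representative supported on a compact set $K\subseteq Y(X/B)$ which injects into $B$.
\end{lemma}

\begin{proof}
Take a representative $\alpha$ with compact support $K$, and a continuous map $\phi\colon Y(X/B)\to\bR^k$ which is injective on $K$. Identify $\bR^k$ with the interior of a cube and multiply the family by that cube. The class becomes the product of $\alpha$ with the class of the origin. The shear $(z,t)\mapsto(z,t+\phi(z))$ is isotopic to the identity over $B$, so it fixes this class. It moves the support to the graph of $\phi|_K$.
\end{proof}

\subsubsection{}\label{lem:tame}
Let $W\to B_\bC$ be a holomorphic submersion and $T$ a finite complex. Call a map $T\to W|_B$ \textit{tame} if, after subdivision, it is real analytic on each simplex and its projection to $B$ is piecewise linear. Holomorphic families pull back along tame maps.

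\begin{lemma}
Every continuous map $T\to W|_B$ is homotopic to a tame one, relative to any subcomplex on which it is already tame.
\end{lemma}

\begin{proof}
Nearby maps are homotopic, so it suffices to approximate. Subdivide until each closed star maps into a product chart of $W$. Approximate the projection by a piecewise linear map, and construct the fibre coordinates by induction over simplices. On a simplex with barycentric coordinates $\lambda_i$, compatible analytic functions on the faces extend to an analytic function $h$. By the Stone--Weierstrass theorem, any continuous function with the same boundary values is a uniform limit of functions $h+\lambda_0\cdots\lambda_k\,p$ with $p$ a polynomial.
\end{proof}

\section{The Doubling Operator}\label{sec:doubling}

\subsection{Eigenvalues \& Connected Cycles}

\subsubsection{}
We have $\cZ(X\sqcup X/B)=\cZ(X/B)\times_B\cZ(X/B)$. Call an open locus $U\subseteq\cZ^+$ \textit{hereditary} if $\Sigma^{-1}U(X/B)\subseteq U(X\sqcup X/B)$ for all families. Pullback by $\Sigma$, followed by extension by zero, then defines the \textit{doubling operator}
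\[
\psi\colon\cH^q(U)\to\cH^q(U).
\]
Let $c(z)$ be the number of connected components of $|z|$. The loci $\{0<\mu\le N\}$ and $\{c\ge k\}$, for $k\ge1$, are hereditary. So is the intersection of two hereditary loci.

\subsubsection{}\label{prop:split}
\begin{proposition}
For hereditary $U$, the restriction $\cH^q(U)\to\cH^q(U\cap\cZ_\con)$ is surjective. Each element of its kernel is killed by $\prod_{k=2}^N(\psi-2^k)$ for some $N$.
\end{proposition}

\begin{proof}
Supports are compact, so we may intersect $U$ with $\{\mu\le N\}$, where $c\le N$. The loci $U_k=U\cap\{c\ge k\}$ are hereditary, so $\psi$ acts on the sequence \eqref{eq:les} for $U_{k+1}\subseteq U_k$. On $Y=U_k\setminus U_{k+1}$ it is pullback to the $2^k$-sheeted cover of $Y(X/B)$ which records how the $k$ components are distributed between the two copies of $X$. This cover is an open subset of $Y(X\sqcup X/B)$.

We claim that $\psi=2^k$ on $\cH^*(Y)$. Let $\alpha$ be supported on a compact set $K$ which injects into $B$. The connected components of the supports form a $k$-sheeted cover of $K$. It extends to a cover $\widetilde B$ of a neighbourhood of $K$ in $B$, and the map to $\widetilde B$ from the union of the supports extends to a neighbourhood in $X$. So after shrinking, $X\to B$ factors through $\widetilde B$, and $\alpha$ lives on the open set of cycles with one component over each sheet.

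Let $p\colon B'\to B$ be the cover, of degree $2^k$, whose points are the maps from a fibre of $\widetilde B$ to $\{1,2\}$. These labels define an open embedding $p^*X\to p^*(X\sqcup X)$. The class $p^*\alpha$ in the family $p^*X/B'$ pushes forward to $\psi\alpha$ in $X\sqcup X/B$, and to $2^k\alpha$ in $X/B$. By \S\ref{sec:groups}, this proves the claim.

It follows that $\prod_{k=2}^N(\psi-2^k)$ kills $\cH^*(U_2)$, which surjects onto the kernel. The boundary map $\cH^q(U\cap\cZ_\con)\to\cH^{q+1}(U_2)$ commutes with $\psi$. On its source $\psi=2$, and $2$ is not an eigenvalue on its target, so it vanishes.
\end{proof}

\subsubsection{}\label{cor:split}
\begin{corollary}
A functional $\Lambda$ on $\cH^q(\cZ^+)$ with $\Lambda\circ\psi=2\Lambda$ factors uniquely through $\cH^q(\cZ_\con)$.
\end{corollary}

We also recover the form of Theorem~\ref{thm:B} given in \cite[\S8.3]{KT}. In the bialgebra $\cH^*(\cZ)$, with augmentation ideal $\fm=\cH^*(\cZ^+)$, the operator $\psi$ is the coproduct followed by the product. Thus it acts by $2$ on $\fm/\fm^2$, and the kernel of restriction to $\cZ_\con$ lies in $\fm^2$. Since products restrict to zero, $\fm/\fm^2\cong\cH^*(\cZ_\con)$.

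\section{Regular Cycles}\label{sec:regular}

\subsection{Three Loci \& Their Models}

\subsubsection{}\label{sec:regdef}
Let $C$ be a curve in a Calabi--Yau $4$-fold $X$ of one of three \textit{basic types}: smooth rational, smooth of genus one, or two smooth rational curves meeting in a single node. Its first order deformations which preserve the type are the sections of
\[
N'=T_X|_C/T_C\subseteq N_{C/X}.
\]
This subsheaf has colength one in the nodal case, and is all of $N_{C/X}$ otherwise. Its Euler characteristic $\nu$ is $1$, $0$, $0$ for the three types.

\begin{definition}
A connected curve is \textit{regular} if it has a basic type and $H^1(N')=0$, that is, $h^0(N')=\nu$. A connected cycle is regular if its support is.
\end{definition}

For a smooth rational curve this says that $N_{C/X}\cong\cO\oplus\cO(-1)^{\oplus2}$. Write $R_m$, $E_m$ and $O_{d_1,d_2}$ for the regular cycles of the three types, with the indicated multiplicities.

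Let $Y$ be one of these. By Lemma~\ref{lem:mu}, a connected cycle close to a point of $Y$, with the same $\mu$, is obtained by deforming each smooth component. It has the same type, and is regular by semicontinuity. So $Y$ is open in a level set of $\mu$ on $\cZ_\con$. Since $H^1(N')=0$, the map $Y(X/B)\to B$ is the restriction of a holomorphic submersion of relative dimension $\nu$. Poincar\'e duality along its fibres gives
\begin{equation}\label{eq:homology}
\cH^q(Y)=\varinjlim_{X/B}H_{2\nu-q}\big(Y(X/B)\big).
\end{equation}

\subsubsection{Standard Classes}\label{sec:models}
The following classes are those of \cite[\S8.2]{KT}. In each model one finds the compact curves by noting that a nontrivial line bundle of degree at most zero on a smooth connected curve has no sections.
\begin{enumerate}[(a)]
\item Let $X_\square$ be the total space of $\cO(-1,-1)^{\oplus2}$ over $S_\square=\bP^1\times\bP^1$. The connected cycles in $m$ times the class of a ruling are the $m$-fold rulings. They form a space $\Delta_m\cong\bP^1$ contained in $R_m$. Let $p_m\in H^2(\Delta_m)$ be the point class, and put $r_m=\frac12\in H^0(\Delta_m)$.

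\item Let $X_\rmell$ be the total space, over an elliptic curve $E$, of a sum of three non-torsion line bundles of degree zero with trivial product. Its only compact curve is $E$. Let $e_m$ be the unit class of the point $mE\in E_m$.

\item Let $S_0$ be the blow-up of $\bP^1\times\bP^1$ at a point. It is ruled over $\bP^1$ with fibres $F_t$, and the singular fibre is $F_\infty=A_1+A_2$ with $A_2$ exceptional. Put $L_1=\cO(-1,-1)$, $L_2=L_1(A_2)$ and $X_0=\Tot_{S_0}(L_1\oplus L_2)$, so that $L_i\cdot A_j=-\delta_{ij}$.

The irreducible compact curves lying over points of $\bP^1$ are the smooth $F_t$ and the translates of $A_1$ and $A_2$. The translates sweep out $S_1=\Tot(L_2|_{A_1})$ and $S_2=\Tot(L_1|_{A_2})$, which meet only at the node. So for $d_1,d_2\ge1$, the connected cycles in the class of $d_1A_1+d_2A_2$ form a point if $d_1\ne d_2$, and the pencil $\{d_1F_t\}$ otherwise. Let $\ell_{d_1,d_2}$ be the unit class of this space.

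The normal bundle of $F_\infty$ is $\cO\oplus L_1\oplus L_2$. Up to scale it has one section, which smooths the node. Hence $d_1A_1+d_2A_2\in O_{d_1,d_2}$.
\end{enumerate}
All these spaces are compact and open in $\cZ_\con$, so we obtain classes in $\cH^*(\cZ_\con)$.

\subsection{Deformation to the Models}

\subsubsection{}\label{prop:elliptic}
Let $Z\subseteq X$ be a closed submanifold of codimension $k$. Its deformation to the normal cone, with parameter $t$, carries the relative volume form $t^{-k}\omega$. It is therefore a family in our sense, joining $X$ to $\Tot(N_{Z/X})$ and containing $Z$ in every fibre.

\begin{proposition}
The point $mE$ of $X_\rmell$ spans $\cH^0(E_m)$.
\end{proposition}

\begin{proof}
By \eqref{eq:homology}, we must join any two regular genus one curves through regular ones. Deformation to the normal cone reduces us to triples consisting of an elliptic curve $(E,o)$, a rank three bundle $N$ with $H^0(N)=0$, and an isomorphism $\det N\cong K_E$.

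We use the standard argument for irreducibility of the moduli of bundles. For large $k$, two general sections of $N(ko)$ are everywhere independent, so $N$ is an extension of $\cO(2ko)$ by $\cO(-ko)^{\oplus2}$. Such extensions form a vector bundle over the upper half-plane, and the choices of isomorphism form a $\bC^*$-bundle over that. Thus any two triples occur in a holomorphic family over a connected manifold. Removing the proper analytic subset where $H^0(N)\ne0$ leaves it connected, and we join them by a tame path.
\end{proof}

\subsubsection{}\label{prop:nodal}
\begin{proposition}
The point $d_1A_1+d_2A_2$ of $X_0$ spans $\cH^0(O_{d_1,d_2})$.
\end{proposition}

\begin{proof}
Let $C=C_1\cup C_2\subseteq X$ be regular, with node $o$ and normal bundle $N$. As $N'$ has no cohomology, $H^1(N)=0$ and $H^0(N)$ is spanned by a section $s$ which smooths the node. In particular $s(o)\ne0$. If $s$ vanished at $p\in C_i$, we could multiply $s|_{C_i}$ by a function with divisor $o-p$ and extend by zero to get a second section. So $s$ vanishes nowhere.

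The deformations of $C$ therefore form a smooth surface $S$ fibred over a disc, and $S\to X$ is an immersion along $C$. After shrinking it is a closed embedding. Contracting $C_2$ gives a $\bP^1$-bundle over the disc, so we may identify $(S,C_1,C_2)$ with a neighbourhood of $A_1\cup A_2$ in $S_0$.

The bundle $N_{S/X}|_C=N/\cO s$ has no sections, since $H^1(\cO_C)=0$. Its determinant $K_S|_C$ has degree $-1$ on each $C_i$. A section over $C_i$ vanishing at $o$ would extend by zero, so its restriction to $C_i$ is $\cO\oplus\cO(-1)$. The two trivial summands are distinct at $o$, because otherwise they would glue to a section. Choose the summand $\cO(-1)$ on each component to match the trivial summand of the other at $o$. This gives
\[
N_{S/X}|_C\cong(L_1\oplus L_2)|_C .
\]
The endomorphism bundle of the right side has no $H^1$, so this isomorphism extends over $S$ after shrinking the disc. Multiplying its $L_1$-component by a unit makes it respect the volume forms. Thus deformation to the normal cone of $S$ carries $C\subseteq X$ to $A_1\cup A_2$ in an open subset of $X_0$. Every other fibre is a copy of $X$, so the curve stays regular.
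\end{proof}

\subsubsection{}\label{prop:rational}
\begin{proposition}
We have $\cH^2(R_m)=\bQ\,p_m$, $\cH^1(R_m)=0$ and $\cH^0(R_m)=\bQ\,r_m$.
\end{proposition}

\begin{proof}
Put $N_0=\cO\oplus\cO(-1)^{\oplus2}$, and let $G$ be the linear algebraic group of automorphisms of the pair $(\bP^1,N_0)$ which preserve a fixed isomorphism $\det N_0\cong K_{\bP^1}$. It is an extension of $PGL_2$ by $\bC^4\rtimes GL_2$, so it is connected and $\pi_1(G)$ has rank one. Embed $G$ in $GL_k$, and let $\St$ be the $4$-connected manifold of injective linear maps $\bC^k\to\bC^{k+2}$. Then
\[
H_d(\St/G)=\bQ,\ 0,\ \bQ\qquad\text{for }d=0,1,2.
\]
The complex manifold $\St/G$ carries the family $\St\times_G\Tot(N_0)$. Pull it back along a tame map $g\colon T\to\St/G$. The zero sections, with multiplicity $m$, give a section of $R_m$ over $T$. By \eqref{eq:homology}, each $a\in H_d(T)$ then defines a class $[g,a]\in\cH^{2-d}(R_m)$.

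For $d\le2$ every class has this form. Indeed, by Lemma~\ref{lem:tame} a homology class of $R_m(X/B)$ is carried by a tame map $T\to R_m(X/B)$. Pull the family back to $T$ and deform it to the normal cone of the chosen curves. The result is $P\times_G\Tot(N_0)$ for a holomorphic principal $G$-bundle $P$, which is locally trivial because $\bP^1$ and $N_0$ are rigid. The bundle $P\times_G\St\to T$ has $4$-connected fibres, so our homology class lifts to it. There the family is pulled back from $\St/G$, and a second use of Lemma~\ref{lem:tame} gives the required form.

If $g_*a=0$, then $g$ extends to a larger finite complex in which $a$ vanishes. The extension can be made tame, so $[g,a]=0$. Applying this to disjoint unions shows that $[g,a]$ is a linear function of $g_*a$. Hence $\dim\cH^{2-d}(R_m)\le\dim H_d(\St/G)$.

Finally, a point is nonzero in the colimit of the groups $H_0$. The first Chern class of the tangent bundle along the fibres of $R_m(X/B)\to B$ is a functional on the colimit of the groups $H_2$. It takes the value $1$ on $r_m=\frac12[\Delta_m]$.
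\end{proof}

\section{Reduction to Regular Cycles}\label{sec:irregular}

\subsection{Test Maps \& a Count of Moduli}

\subsubsection{}\label{lem:test}
Let $C$ be a compact reduced curve, with ideal $I$, in a Calabi--Yau $4$-fold $X$.

\begin{definition}
A \textit{test map} onto $C$ is a finite map $f\colon\Gamma\to X$ with image $C$, from a possibly non-reduced projective curve without embedded points, satisfying two conditions. The ideal $I^2$ pulls back to zero, and over a general point of each component of $C$ the map is an embedding into a smooth hypersurface.
\end{definition}

For a holomorphic $2$-form $\eta$, define the vector field $\xi(\eta)$ by $\iota_{\xi(\eta)}\omega=d\eta$. Its flow preserves $\omega$. As $\xi$ maps $I^3\Omega^2$ into $I^2T_X$, it induces a map of sheaves $\Omega^2/I^3\Omega^2\to f_*f^*T_X$.

\begin{lemma}
For every test map, $\xi\colon H^1(C,\Omega^2/I^3\Omega^2)\to H^1(\Gamma,f^*T_X)$ is surjective.
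\end{lemma}

\begin{proof}
At a general point of each component, choose coordinates $(x,y_1,y_2,y_3)$ in which $C=\{y=0\}$ and $\Gamma\subseteq\{y_3=0\}$. The complement of these points in $\Gamma$ is affine, so $H^1(f^*T_X)$ is spanned by principal parts at them. Under $T_X\cong\Omega^3$, such a principal part is the restriction of a form
\[
x^{-k}\big(dy_3\wedge\alpha+g\,dy_1\wedge dy_2\wedge dx\big),\qquad g=g(x,y_1,y_2).
\]
Choose $h(x,y_1,y_2)$ with $\partial h/\partial y_1=g$. Modulo $y_3$, this form is the differential of $x^{-k}(y_3\alpha+h\,dy_2\wedge dx)$.
\end{proof}

\subsubsection{}\label{prop:count}
Let $X\to V$ be a holomorphic family over an open set $V\subseteq\bC^n$. Call a reduced curve $C\subseteq X_v$ \textit{flexible} if the Kodaira--Spencer map $\bC^n\to H^1(\Gamma,f^*T_{X_v})$ is surjective for every test map onto $C$.

\begin{proposition}
The connected cycles whose support is flexible but not regular lie in a countable union of complex submanifolds of $\cZ(X/V)$ of dimension at most $n-1$.
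\end{proposition}

\begin{proof}
\textit{Step 1: The index.}
For fixed $\Gamma$, the maps from $\Gamma$ to fibres of $X\to V$ form a second countable analytic space. Its tangent space $T$ at $f$ fits into an exact sequence
\[
0\to H^0(f^*T_{X_v})\to T\to\bC^n\to H^1(f^*T_{X_v}).
\]
At a test map onto a flexible curve, Riemann--Roch gives $\dim T=n+4\chi(\cO_\Gamma)$.

Now let $\Gamma$ vary in a flat family over an algebraic stack $\fM$ of finite type. The stacks below parametrize the data from which $\Gamma$ is built, and their automorphism groups act faithfully on $\Gamma$. Put
\[
\ind\fM=\dim\fM+4\chi(\cO_\Gamma).
\]
A test map has no automorphisms. So near a test map onto a flexible curve, the pairs $(\Gamma,f)$ form an analytic space of dimension at most $n+\ind\fM$. Once multiplicities are assigned to the components, its reduction maps holomorphically to $\cZ(X/V)$. The image is a countable union of submanifolds of at most that dimension. It therefore suffices to find countably many stacks of negative index which supply a test map onto every connected curve $C$ that is not regular.

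\medskip\noindent\textit{Step 2: Curves not of basic type.}
Start with the normalization of $C$, with components of genera $g_1,\dots,g_l$. It lies in a stack of index $\sum(3g_i-3)+4\sum(1-g_i)=\sum(1-g_i)$.

If a test map from a reduced curve sends a subscheme of length two to a reduced point, it factors through the curve obtained by pinching that subscheme to a point. Pinching lowers $\chi(\cO_\Gamma)$ by one. The subscheme depends on at most two parameters if it is a pair of points, or if $\Gamma$ is at worst nodal. In these cases pinching lowers the index by at least two.

As $C$ is connected, pinching $l-1$ pairs of points makes the source connected, with index at most $2-l-\sum g_i$. This is negative unless the source has a basic type, and then the index is $\nu\le1$. If the map is still not an embedding, one more pinching makes the index negative.

\medskip\noindent\textit{Step 3: Obstructed curves of basic type.}
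It remains to treat $C$ of basic type with $h^0(N')>\nu$. Choose $W\subseteq H^0(N')$ of dimension $w=\nu+1$. It defines a locally trivial deformation $\Gamma$ of $C$ over the square-zero thickening $\Spec(\bC\oplus W^*)$, together with a map $\Gamma\to X_v$. Passing from $C$ to $\Gamma$ multiplies both $\dim\fM$ and $\chi(\cO)$ by $1+w$. After dividing by $GL(W)$, the index is
\[
(1+w)\nu-w^2=-1.
\]
The generic embedding dimension is $1+w\le3$. So we have a test map whenever $W\otimes\cO_C\to N'$ is generically injective on each component.

This can fail in two ways. If $C=C_1$ is smooth rational, $W$ may span a line subbundle. Then a nonzero element of $W$ vanishes at a chosen point $o$, and we let $C_2$ denote that point. If $C=C_1\cup C_2$ has a node $o$, the generator of $W$ may vanish on one component, say $C_2$. In both cases the section lifts to $T_{X_v}|_C$, since $H^1(T_C)=0$. In the first case we choose the lift to vanish at $o$. We obtain a vector field along $C_1$ which is generically not tangent to $C_1$ and whose value at $o$ lies in $T_oC_2$. It defines a test map from the pushout $\Gamma$ of
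\[
C_1\times\Spec\bC[\epsilon]\ \longleftarrow\ \{o\}\times\Spec\bC[\epsilon]\ \longrightarrow\ C_2,\qquad\epsilon^2=0.
\]
Up to isomorphism there are three such curves, each with $\chi(\cO_\Gamma)=2+1-2=1$. Take a coordinate $x$ on $C_1$ with $o=\infty$. The maps $(x,\epsilon)\mapsto((a+a'\epsilon)x+b+b'\epsilon,\ c\epsilon)$, together with a rescaling of $C_2$, form a $5$-dimensional group of automorphisms. So the index is at most $4-5$.
\end{proof}

\subsection{A Finite-Dimensional Deformation}

\subsubsection{}\label{lem:slices}
Fix a family $X/B$ and a compact set $K$ of reduced cycles which injects into $B$. A \textit{slice} over a compact polyhedron $U\subseteq B$ is a set $\{x=0,\ |y|\le1\}\times U$ in a relative chart $(x,y_1,y_2,y_3)$, which the curves of $K$ meet only where $|y|<\frac12$. Each curve then meets it in a compact analytic subset of a ball, hence in a finite set. A \textit{system} over $U$ is a finite set of disjoint slices which together meet every irreducible component of every curve of $K$ over $U$.

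\begin{lemma}[Enough Divisors, cf.\ {\cite[Prop.~5.10]{P}}]
There are finitely many systems, over polyhedra $U_i$ whose interiors cover $B$, such that all their slices are disjoint.
\end{lemma}

\begin{proof}
Let $\Xi\subseteq X$ be a compact set meeting each curve of $K$ in finitely many points. Near any $b\in B$ there is a system missing $\Xi$. If a curve of $K$ lies over $b$, take a small transverse slice at a general point of each component. This works near $b$, because components of nearby curves accumulate on nonzero subcycles, which have positive intersection number with the slices. Otherwise take the empty system.

We show by induction on $d$ that, for every such $\Xi$, any polyhedron $F\subseteq B$ of dimension $d$ can be covered by systems whose slices are disjoint and miss $\Xi$. Subdivide so that each $d$-simplex $\tau$ of $F$ has a neighbourhood carrying a system $D_\tau$ which misses $\Xi$. Apply the inductive hypothesis to the $(d-1)$-skeleton and the set $\Xi\cup\bigcup_\tau D_\tau$. The parts of the simplices $\tau$ not yet covered are disjoint compact sets. Restrict the $D_\tau$ to disjoint neighbourhoods of them.
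\end{proof}

\subsubsection{}\label{prop:deform}
\begin{proposition}
After subdividing $B$ and shrinking $X$ around the curves of $K$, the family extends to a family $X'$ over $B\times V$, where $V\subseteq\bC^n$ is a neighbourhood of $0$. It is holomorphic in $V$, and every curve near $K$, lying over $(b,v)$, is flexible in $X'|_{\{b\}\times V}$.
\end{proposition}

\begin{proof}
\textit{Step 1: Regluing.}
Take systems as in Lemma~\ref{lem:slices}. Subdivide so that the $U_i$ are subcomplexes and there are simplexwise affine functions $\rho_i\ge0$, supported in $U_i$, with $\sum\rho_i>0$. For small $\delta$, the slices thicken to disjoint boxes $P=\{|x|\le3\delta,\ |y|\le1\}\times U_i$ whose parts $\{|y|\ge\frac12\}$ miss the curves of $K$. Delete these parts from $X$.

Over a simplex $\sigma$, consider the boxes with $\sigma\subseteq U_i$. The remaining space is covered by their inner pieces $\{|x|<2\delta,\ |y|<\frac12\}$ and by one outer piece, obtained by also deleting $\{|x|\le\delta\}$ from each of them.

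Let $\bC^n$ be the space of tuples $v=(v_P)$ of relative $2$-forms on the boxes, with coefficients polynomial of degree at most $k$ in $x,x^{-1},y$. Let $\Phi^t$ be the flow of $\rho_i\,\xi(v_P)$. For small $v$, attach the inner piece of $P$ to the outer piece along $\Phi^1$. The closures of the two pieces meet in a compact subset of the domain of $\Phi^1$. So the gluing map has closed graph and the result is separated. The volume forms glue. The construction is compatible with faces, because $\rho_i$ vanishes on every simplex not contained in $U_i$. This defines $X'$.

Differentiating the flow shows that the Kodaira--Spencer class of a direction $v'\in\bC^n$ is the \v Cech cocycle $\xi(\eta_{v'})$, where
\[
\eta_{v'}=\rho_i\int_0^1(\Phi^t)^*v'_P\,dt
\]
on the overlap in $P$. By Lemma~\ref{lem:test}, a curve $C$ is flexible if
\begin{equation}\label{eq:span}
\text{the cocycles $\eta_{v'}$ span }H^1(C,\Omega^2/I^3\Omega^2).
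\end{equation}

\medskip\noindent\textit{Step 2: Openness.}
We show that \eqref{eq:span} is an open condition on reduced cycles. It suffices to work in the Barlet space $Z$ of reduced cycles over a neighbourhood of $\sigma\times V$ in $\sigma_\bC\times V$, for each closed simplex $\sigma$. Let $\mathcal I$ be the ideal of the universal support, and put $\cF=\Omega^2/\mathcal I^3\Omega^2$, using relative forms. Near a smooth point of $C$, the universal support is the graph of a holomorphic map. So the restriction of $\cF$ to the fibre over $C$ surjects onto $\Omega^2/I^3\Omega^2$ with finitely supported kernel, and the two sheaves have the same $H^1$.

The support of $\cF$ is proper over $Z$ with one-dimensional fibres. Its first direct image is therefore coherent and commutes with passing to fibres. The $\eta_{v'}$ are sections of this direct image, and openness follows from Nakayama's lemma.

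\medskip\noindent\textit{Step 3: The choice of $k$.}
Let $C\in K$ lie over $b$, and choose $i$ with $\rho_i(b)>0$. At $v=0$ we have $\eta_{v'}=\rho_i(b)v'_P$. The slices of the $i$th system meet every component of $C$, so principal parts along them span $H^1(C,\Omega^2/I^3\Omega^2)$. Each principal part is represented by forms polynomial in $x,x^{-1},y$. Hence \eqref{eq:span} holds at $C$ for large $k$. By Step~2 and compactness, one $k$ works on all of $K$, and then \eqref{eq:span} holds near $K$.
\end{proof}

\subsection{Vanishing \& Generation}

\subsubsection{}\label{prop:vanish}
\begin{proposition}
Let $Y$ be the locus of connected cycles with $\mu=N$ which are not regular. Then $\cH^q(Y)=0$ for $q\ge-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:graph}, a given class is supported on a compact set $K$ which injects into $B$. By Lemma~\ref{lem:mu}, the map $z\mapsto|z|$ is continuous on $Y$. Apply Proposition~\ref{prop:deform} to the image of $K$, and take $V$ to be the interior of a small triangulated cube. In $X'$ our class is supported on $K\times\{0\}$. So it comes from an open set $Y^\circ\subseteq Y(X'/B\times V)$ of cycles with flexible support. Writing $\pi\colon Y^\circ\to B$, we have
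\[
H^q_c(Y^\circ/B\times V)=H_c^{q+2n}(Y^\circ,\pi^*\bD_B).
\]

By Proposition~\ref{prop:count} and the countable sum theorem of dimension theory, each fibre of $\pi$ has covering dimension at most $2n-2$. Its compactly supported cohomology vanishes above that degree. For a closed simplex $\sigma$, the Leray spectral sequence then gives $H^j_c(\pi^{-1}\sigma)=0$ for $j>\dim\sigma+2n-2$. Finally, $\bD_B$ has a finite filtration whose graded pieces are the sheaves $\bQ_\sigma[\dim\sigma]$. So the displayed group vanishes when $q+2n>2n-2$.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $q\ge0$. Write $Z_{\le N}$ and $Z_N$ for the connected cycles with $\mu\le N$ and $\mu=N$. The regular cycles in $Z_N$ form the disjoint union of the open loci $R_m$ and $E_m$ with $m^2=N$, and $O_{d_1,d_2}$ with $d_1\le d_2$ and $d_1^2+d_2^2=N$. By Proposition~\ref{prop:vanish} and \eqref{eq:les}, their groups span $\cH^q(Z_N)$.

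These groups are computed by \eqref{eq:homology} and Propositions~\ref{prop:elliptic}, \ref{prop:nodal} and \ref{prop:rational}. Each of their generators is the restriction to $Z_N$ of a standard class supported in $Z_{\le N}$. For $\ell_{d,d}$, note that the other members of the pencil have $\mu=d^2<2d^2$. So by \eqref{eq:les}, every class in $\cH^q(Z_{\le N})$ is a combination of standard classes plus a class from $\cH^q(Z_{\le N-1})$. Induct on $N$; every class in $\cH^q(\cZ_\con)$ comes from some $Z_{\le N}$.
\end{proof}

\section{Enumeration Theories \& Applications}\label{sec:numerics}

\subsection{Two Functionals on Connected Classes}

\subsubsection{Virtual Classes}\label{sec:vfc}
For every family $X/B$, the spaces of connected stable maps $\overline{\mathcal M}_{g,k}$ and of stable pairs $P_n$ carry virtual classes in $H^{\mathrm{BM}}_*(-/B)$, of degrees $2(1-g+k)$ and $2n$. They have the following properties.
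\begin{enumerate}[label=(V\arabic*)]
\item They are compatible with base change and with open embeddings of families. For a single algebraic $X$ and a compact moduli space, they are the usual Gromov--Witten class and the Borisov--Joyce class for some orientation.
\item The maps from these spaces to $\cZ(X/B)$ are proper, and $n$ is bounded below over any compact set of cycles.
\item The stable pair class of $X\sqcup X'/B$ is the product of those of $X/B$ and $X'/B$. The empty pair contributes $1$.
\end{enumerate}
For stable maps see \cite[\S3]{P}. For stable pairs, the orientation is constructed in \cite[Prop.~6.7]{K1} and the class in \cite[Theorem~11.3]{K2}. The latter theorem is stated over a complex manifold. We take it as input over simplicial bases and with the product rule (V3), which is the form in which \cite[\S\S3.2, 3.5]{KT} use it.

\subsubsection{}
Let $\bfP=\sum_ny^n\bfP_n$, where $\bfP_n$ is the pushforward of the stable pair class to $\cZ(X/B)$. Addition of cycles defines a product $a\star b=\Sigma_*(a\times_Bb)$. Put
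\[
\sum_ny^n\Lambda_n=\log\bfP=\sum_{k\ge1}\frac{(-1)^{k-1}}k(\bfP-1)^{\star k}.
\]
The $k$th term vanishes where $\mu<k$. So by (V1) and (V2), $\Lambda_n$ is a functional on $\cH^{2n}(\cZ^+)$.

The pushforward $\Sigma_*$ from $\cZ(X\sqcup X/B)$ to $\cZ(X/B)$ respects $\star$, and by (V3) it sends $\bfP$ to $\bfP\star\bfP$. Hence $\Lambda_n\circ\psi=2\Lambda_n$. By Corollary~\ref{cor:split}, $\Lambda_n$ is a functional on $\cH^{2n}(\cZ_\con)$.

\subsubsection{}
On the Gromov--Witten side we first solve \eqref{eq:meeting}. For the generating series it reads
\[
m(Q_1,Q_2)=I(Q_1,Q_2)-\kappa(Q_1Q_2)+m(Q_1Q_2,Q_2)+m(Q_1,Q_1Q_2).
\]
Start from $(Q,Q)$ and iterate. By Euclid's algorithm, each argument $(Q^u,Q^v)$ with coprime $u,v\ge1$ occurs exactly once. For $d\ge2$ there are $\varphi(d)$ such pairs with $u+v=d$, where $\varphi$ is Euler's function. Therefore
\begin{equation}\label{eq:kappa}
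\sum_{d\ge1}\varphi(d)\,\kappa(Q^d)=\sum_{\gcd(u,v)=1}I(Q^u,Q^v)-\sum_\beta n_{0,\beta}(c_2(X))\,Q^\beta .
\end{equation}

\subsubsection{}\label{sec:N}
We now copy \eqref{eq:KP} and \eqref{eq:kappa} on cycle spaces. Let $\bfG_g$ be the pushforward to $\cZ_\con$ of the virtual class of $\overline{\mathcal M}_{g,0}$. Let $\bfG^\bullet$ be the pushforward of that of $\overline{\mathcal M}_{0,1}$ to the space of pairs $(z,x)$ with $z$ connected and $x\in|z|$. Write $[d]$ for pushforward along $z\mapsto dz$, and define $\bfN_0$ and $\bfN^\bullet$ by
\[
\bfG_0=\sum_dd^{-3}[d]\bfN_0,\qquad\bfG^\bullet=\sum_dd^{-2}[d]\bfN^\bullet .
\]
Let $\mathbf C$ be the pushforward of $c_2(T_{X/B})\cap\bfN^\bullet$ to $\cZ_\con$. Intersecting $\bfN^\bullet\times_B\bfN^\bullet$ with the diagonal of $X\times_BX$ gives a class on triples $(z,z',x)$. Let $\mathbf I_{u,v}$ be its pushforward to $\cZ_\con$ along $(z,z',x)\mapsto uz+vz'$. Define $\bfk$ and $\bfN_1$ by
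\begin{equation}\label{eq:N1}
\sum_d\varphi(d)[d]\bfk=\sum_{\gcd(u,v)=1}\mathbf I_{u,v}-\mathbf C,\qquad
\bfG_1=\sum_d[d]\Big(\frac{\sigma(d)}d\bfN_1+\frac{\bfk}{24d}\Big).
\end{equation}
These sums are finite where $\mu$ is bounded, and the equations are triangular. So $\bfN_0$ and $\bfN_1$ are well-defined functionals on $\cH^2(\cZ_\con)$ and $\cH^0(\cZ_\con)$.

For projective $X$, let $1_\beta$ be the unit class of the compact space of cycles of class $\beta$. Let $\hat\gamma\in H^{*-2}(\cZ(X))$ be the integral of $\gamma$ along the universal cycle, as in \cite[\S3]{P}. Its pullbacks to the moduli spaces are the primary insertions, and
\begin{equation}\label{eq:additive}
\Sigma^*\hat\gamma=\hat\gamma\otimes1+1\otimes\hat\gamma .
\end{equation}
In particular $z\mapsto dz$ multiplies $\hat\gamma$ by $d$. Comparing with \eqref{eq:KP} and \eqref{eq:kappa} gives
\[
\bfN_0\big(1_\beta\textstyle\prod_i\hat\gamma_i\big)=n_{0,\beta}(\gamma_\bullet),\qquad\bfN_1(1_\beta)=n_{1,\beta}.
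\]

\subsection{Values on the Generators}

\subsubsection{}\label{prop:GWvalues}
\begin{proposition}
We have $\bfN_0(p_m)=\bfN_1(e_m)=\delta_{m,1}$ and $\bfN_1(r_m)=\bfN_1(\ell_{d_1,d_2})=0$.
\end{proposition}

\begin{proof}
We use four multiple cover formulas, found in \cite[\S1.1, \S2.1, Lemma~1, Prop.~1]{KP}. By the Aspinwall--Morrison formula, $\bfG_0$ is $d^{-3}$ times the fundamental class along a family of $d$-fold regular rational curves. In genus one, for $d_1,d_2\ge1$,
\[
\GW_{1,m}(X_\rmell)=\frac{\sigma(m)}m,\qquad\GW_{1,m}(X_\square)=\frac1{12m},\qquad\GW_{1,(d_1,d_2)}(X_0)=\frac{\delta_{d_1,d_2}}{12d_1}.
\]
The value on $p_m$ follows at once. So does the value on $e_m$, since $X_\rmell$ contains no rational curves.

In $X_\square$ and $X_0$, in the classes of \S\ref{sec:models} and their summands, the spaces of pairs $(z,x)$ have dimension at most two. So $\bfN^\bullet$ is determined by its generic multiplicities, which the Aspinwall--Morrison formula provides.

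For $X_\square$ we get $\bfN^\bullet=[S_\square]$, in the class of a ruling. Here $S_\square^2=2$ and $c_2(X_\square)\cdot S_\square=4-8+2=-2$. So the right side of the first equation in \eqref{eq:N1} has degree $2\varphi(m)$ in $m$ times that class, for all $m\ge1$. Thus $\bfk$ has degree $2\delta_{m,1}$. It contributes $\frac1{12m}$ to the second equation, and $\bfN_1(r_m)=0$.

For $X_0$ we get $\bfN^\bullet=[S_1]+[S_2]+[S_0]$, in the classes $A_1$, $A_2$ and $A_1+A_2$. The intersection numbers are
\[
S_1\cdot S_2=1,\qquad S_i\cdot S_0=L_i\cdot A_i=-1\quad(i=1,2),\qquad S_0^2=L_1\cdot L_2=2,
\]
and $c_2(X_0)\cdot S_0=5-7+2=0$. Consider the right side of the first equation in \eqref{eq:N1} in the class $(d_1,d_2)$, with $d_1,d_2\ge1$. Counting both orders, the pair $S_1,S_2$ contributes $2$ if $d_1,d_2$ are coprime. The pairs $S_i,S_0$ together contribute $-2$ if $d_1,d_2$ are coprime and distinct. The pair $S_0,S_0$ contributes $2\varphi(d)$ if $d_1=d_2=d\ge2$. The total is $2\varphi(d_1)\delta_{d_1,d_2}$. So among these classes $\bfk$ has degree $2$ in $(1,1)$ and $0$ elsewhere. Again it accounts for all of $\GW_1$, and $\bfN_1(\ell_{d_1,d_2})=0$.
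\end{proof}

\subsubsection{}\label{sec:PTvalues}
\begin{proposition}
We have $\Lambda_0(r_m)=\Lambda_0(\ell_{d_1,d_2})=0$ and $\Lambda_1(p_m)=\pm\delta_{m,1}$.
\end{proposition}

\begin{proof}
Let $U$ consist of the nonzero cycles for which no nonzero subcycle carries a stable pair with $n\le0$. Let $U'\subseteq U$ consist of those which also carry no pair with $n=1$. Both loci are open by (V2). Both are hereditary, because $n$ is additive over disjoint unions. On $U$, the class $(\bfP-1)^{\star k}$ is divisible by $y^k$, so $\Lambda_0=0$ and $\Lambda_1=\bfP_1$ there. By the surjectivity in Proposition~\ref{prop:split}, $\Lambda_0$ vanishes on connected classes supported in $U$, and $\Lambda_1$ on those supported in $U'$.

Let $C$ be a ruling in $X_\square$ or a fibre $F_t$ in $X_0$, with ideal $I$. Then $H^1(\cO_C)=0$ and $I/I^2$ is globally generated. Take a nonzero stable pair $\cO\to F$ supported in $C$, and let $\cO_Z\subseteq F$ be the image of $\cO$. The sheaves $I^a\cO_Z/I^{a+1}\cO_Z$ are globally generated on $C$, so they have no $H^1$. Hence $\chi(F)\ge\chi(\cO_Z)=h^0(\cO_Z)\ge1$. If $C\cong\bP^1$ and the cycle is $mC$, each of these sheaves has Euler characteristic at least its rank, so $\chi(F)\ge m$.

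Thus $r_m$ and $\ell_{d_1,d_2}$ are supported in $U$, and $p_m$ is supported in $U'$ for $m\ge2$. Finally, $\Delta_1$ is open and closed in the full cycle space, and the part of $P_1$ over it is $\Delta_1$ itself. It is smooth of the virtual dimension, so $\Lambda_1(p_1)=\pm1$.
\end{proof}

Multiplying the orientation of every $P_n$ by $(-1)^n$ preserves (V1)--(V3). So we may assume that $\Lambda_1(p_1)=1$.

\subsection{The Correspondence \& Integrality}

\subsubsection{}
Put $a_m=\Lambda_0(e_m)$ and $\Theta(Q)=\exp\sum_ma_mQ^m$. Pullback along $z\mapsto dz$ sends each of $r_m$, $e_m$, $\ell_{d_1,d_2}$ to the same class with its indices divided by $d$, or to zero if they are not divisible. So Theorem~\ref{thm:B} and Propositions~\ref{prop:GWvalues} and \ref{sec:PTvalues} give
\[
\Lambda_1=\bfN_0,\qquad\Lambda_0=\sum_ma_m[m]\bfN_1 .
\]

Let $X$ be projective, or the total space of $\cO(-1)\oplus\cO(-2)$ over $\bP^2$, whose cycle spaces in each degree are also compact. Over a point $\bfP_n=0$ for $n<0$, for degree reasons. So $\bfP_0=\exp\Lambda_0$ and $\bfP_1=\Lambda_1\star\bfP_0$. Pair these with $1_\beta$ and $1_\beta\prod_i\hat\gamma_i$, where all $m_i>2$, and expand by \eqref{eq:additive}. Since $\bfP_0$ has degree zero, every insertion must fall on $\Lambda_1$. We obtain
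\begin{equation}\label{eq:Theta}
\sum_\beta\PT_{0,\beta}Q^\beta=\prod_{\beta>0}\Theta(Q^\beta)^{n_{1,\beta}},\qquad
\PT_{1,\beta}(\gamma_\bullet)=\sum_{\beta_1+\beta_2=\beta}n_{0,\beta_1}(\gamma_\bullet)\PT_{0,\beta_2}.
\end{equation}

\subsubsection{}\label{prop:Theta}
We identify $\Theta$ using connected moduli spaces, where the orientation affects only an overall sign.

\begin{proposition}
We have $\Theta=M$.
\end{proposition}

\begin{proof}
Let $X=Y\times E$, where $Y$ is a projective Calabi--Yau $3$-fold of Euler number $e$ and $E$ is an elliptic curve. The multiples of $[E]$ contain no rational curves. The genus one maps of class $m[E]$ form $Y\times\overline{\mathcal M}_{1,0}(E,m)$, with obstruction bundle $T_Y$. So $\GW_{1,m[E]}=e\,\sigma(m)/m$ and $n_{1,m[E]}=e\,\delta_{m,1}$.

By \cite[Theorem~0.5(3)]{CMT} and its proof, $P_0(X,m[E])$ is the Hilbert scheme of $m$ points on $Y$, and for some orientation its invariant is $c_m(e)=[Q^m]M(Q)^e$. This Hilbert scheme is connected. Hence \eqref{eq:Theta} gives
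\begin{equation}\label{eq:pm}
[Q^m]\,\Theta(Q)^e=\pm c_m(e).
\end{equation}
We may take $e=200$, for the mirror quintic, and $e=72$, for the crepant resolution of the quotient of the cube of the Fermat cubic curve by $\bZ/3$. In particular $a_1=\pm1$.

Next let $X$ be the total space of $\cO(-1)\oplus\cO(-2)$ over $\bP^2$, with the point class of $\bP^2$ as insertion. By \cite[\S3.2]{KP},
\[
n_{0,1}=-1,\qquad n_{0,4}=2,\qquad n_{1,1}=n_{1,2}=0,\qquad n_{1,3}=-1 .
\]
So \eqref{eq:Theta} gives $\PT_{1,4}=2+a_1$. By \cite[Cor.~1.6 and Rem.~1.7]{CKM}, $P_1(X,4)=P_1(\bP^2,4)$, and its invariant is $3$ for some orientation. This space parametrizes a plane quartic with a subscheme of length three. It is a projective bundle over the Hilbert scheme of three points on $\bP^2$, hence connected. So $|2+a_1|=3$, and $a_1=1$.

Suppose now that $\Theta=M+aQ^m+O(Q^{m+1})$ with $m\ge2$ and $a\ne0$. The left side of \eqref{eq:pm} is $c_m(e)+ae$, so $a=-2c_m(e)/e$ for both values of $e$. But $\log M$ has positive coefficients, so $c_m(e)/e$ is a nonconstant polynomial in $e$ with nonnegative coefficients. It cannot take the same value at $72$ and $200$.
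\end{proof}

\subsubsection{}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\delta$ of degree $2$, the class $\hat\delta$ is the constant $\int_\beta\delta$ on cycles of class $\beta$. So inserting $\delta$ multiplies both $\PT_{1,\beta}$ and $n_{0,\beta}$ by this number. An insertion of degree less than $2$ makes both vanish. Thus \eqref{eq:Theta} and Proposition~\ref{prop:Theta} give \eqref{eq:CMT}, and for integrality we may assume that all $m_i>2$.

The stable pair invariants are integers, and $\sum\PT_{0,\beta}Q^\beta$ has constant term $1$. Dividing by it shows that the $n_{0,\beta}(\gamma_\bullet)$ are integers. Finally, $M(x)\in1+x+x^2\bZ[[x]]$. So if the $n_{1,\beta'}$ of smaller degree are integers, the second line of \eqref{eq:CMT} shows that $\PT_{0,\beta}-n_{1,\beta}$ is an integer. Induction on the degree completes the proof.
\end{proof}

\end{document}
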